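\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,bm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\Rm}{\mathbb R^m}
\newcommand{\T}{\mathbf T}
\newcommand{\f}{\mathbf f}
\newcommand{\g}{\mathbf g}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\A}{\bm{\mathcal A}}
\newcommand{\M}{\mathcal M}

\begin{document}

\title[Invariant measures for weakly coupled systems]
{Invariant measures for weakly coupled systems of Kolmogorov equations:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weakly coupled systems, unbounded coefficients, invariant measures,
invariance principle, asymptotic behaviour}
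\subjclass[2020]{Primary 35K40; Secondary 35K45, 35B40}

\begin{abstract}
We give a short proof of the theorem of Addona, Angiuli and Lorenzi which
describes all the systems of invariant measures of a weakly coupled parabolic
system with unbounded coefficients. The proof uses the scalar maximum principle
and interior Schauder estimates. It needs neither the positivity of the
vector-valued semigroup nor an ergodic theorem. Under the same hypotheses, it
also gives the convergence of the semigroup as $t\to+\infty$.
\end{abstract}

\maketitle

\section{Introduction}

An elliptic operator
$\mathcal A={\rm Tr}(QD^2)+\langle\mathbf b,\nabla\rangle$ with unbounded
coefficients and a suitable Lyapunov function gives rise to a Markov semigroup
$T(t)$ in $C_b(\Rd)$, which has an invariant probability measure $\mu$
(see \cite{L,MPW}). This measure provides the natural $L^p$-spaces for $T(t)$
and governs its behaviour for large times.

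This note concerns the corresponding question for the weakly coupled operator
\begin{equation}\label{operator}
(\A\uu)_k=\mathcal Au_k+\sum_{j=1}^mc_{kj}u_j,\qquad k=1,\ldots,m,
\end{equation}
and its semigroup $\T(t)$ in $C_b(\Rd;\Rm)$. The matrices $C(x)=(c_{kj}(x))$ are
dissipative, have nonnegative off-diagonal entries, are jointly irreducible and
share a null vector $\xi$. The main theorem of Addona, Angiuli and Lorenzi
\cite[Theorem 3.5]{AAL} states that, once $\xi$ is chosen with positive entries,
the systems of invariant measures for $\T(t)$ are exactly the families
$\{c\xi_j\mu: j=1,\ldots,m\}$ with $c>0$.

Existence is a short computation, and the difficulty lies in uniqueness. In
\cite{AAL} the semigroup $\T(t)$ is first shown to be positive, by truncating
the coefficients. Positivity is used to determine its fixed points. A tightness
estimate, uniform in time, then leads to a mean ergodic theorem in discrete
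time, which is transferred to continuous time, and the limit is identified by
the Riesz representation theorem. The convergence of $\T(t)\f$ itself
\cite[Theorem 4.4]{AAL} requires a further argument, under additional smoothness
and growth conditions.

Invariant measures were later studied for first-order couplings in \cite{AAL2},
again through time averages, and for diffusion coefficients depending on the
equation in \cite{AdL,AnL}. Gerlach, Gl\"uck and Kunze \cite{GGK} treat the
asymptotic behaviour of \eqref{operator} by general convergence theorems for
positive strong Feller semigroups, which rest on Banach lattice theory. One can
also conjugate $\T(t)$ by ${\rm diag}(\xi)$ and apply Doob's theorem (see
\cite{GN}) on $\Rd\times\{1,\ldots,m\}$. This requires the positivity,
irreducibility and strong Feller property of $\T(t)$, and it leaves the main
step to the abstract theorem.

Our proof of the characterization uses none of these tools. If
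$\uu=\T(\cdot)\f$, then $|\uu|^2$ is a subsolution of the scalar equation, so
that $\int|\uu(t,\cdot)|^2d\mu$ is nonincreasing. Along a limit $\vv$ of time
translates of $\uu$ this integral is constant, and this forces
$\nabla_xv_k=0$ and $\langle C\vv,\vv\rangle=0$. By linear algebra, $\vv$ is a
multiple of $\xi$, and the multiple is fixed by the conserved quantity
$\int\langle\uu,\xi\rangle d\mu$. Thus $\T(t)\f$ converges, and integrating the
limit against a system of invariant measures identifies that system.

The scheme is LaSalle's invariance principle \cite{LaS}. The dissipation of the
$L^2_\mu$-norm is a familiar tool for scalar Kolmogorov equations
\cite{DG,LLS} and is also used in \cite[Section 4]{AAL}. For systems on bounded
domains, Dobrick and Gl\"uck \cite[Section 3.2]{DoG} characterize convergence by
means of the dissipativity of $C$. We take the existence argument from
\cite{AAL}. The identity for $|\uu|^2$ and the device of replacing the entries
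of a vector by their moduli appear in the proof of \cite[Proposition 3.2]{AAL},
where they are applied to fixed points of $\T(t)$. The simplification comes from
applying the first to limits of trajectories and the second to the quadratic
form of $C$. No result proved in \cite{AAL} is assumed.

The note is arranged as follows. Section \ref{sect:2} contains the hypotheses,
the standard facts that we quote and two elementary lemmas. In Section
\ref{sect:3} we prove the main theorem, allowing signed measures, and then show
what it becomes when $C$ is merely dissipative. In Section \ref{sect:4} the
convergence is extended to Borel and $L^p$ data.

\subsection*{Notation}
Bold letters denote vector-valued functions, and $u_k$ is the $k$-th component
of $\uu$. We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean
norm and inner product, $C^*$ for the transpose of $C$, and $B_R$ for the ball
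$\{x\in\Rd:|x|<R\}$. The spaces $C_b$ and $B_b$ consist of bounded continuous
and bounded Borel functions, respectively, and $C^{1,2}$,
$C^{1+\alpha/2,2+\alpha}$ are the usual parabolic spaces. Finally,
\[
\mathcal X=C_b([0,+\infty)\times\Rd)\cap C^{1,2}((0,+\infty)\times\Rd).
\]

\section{Hypotheses and preliminary results}\label{sect:2}

Except in Proposition \ref{general}, our assumptions are those of
\cite[Hypotheses 2.1]{AAL}.

\begin{hyp}\label{hyp}
\begin{enumerate}[\rm (i)]
\item The functions $q_{ij}=q_{ji}$, $b_j$ and $c_{hk}$ are in
$C^\alpha_{\rm loc}(\Rd)$, where $\alpha\in(0,1)$;
\item $Q(x)=(q_{ij}(x))$ is positive definite, uniformly in $x\in\Rd$;
\item $\langle C(x)y,y\rangle\le0$ for all $x\in\Rd$ and $y\in\Rm$;
\item $\mathcal A\varphi\le a-c_0\varphi$ for some constants $a,c_0>0$ and some
positive $\varphi\in C^2(\Rd)$ which tends to $+\infty$ as $|x|\to+\infty$;
\item $c_{ij}\ge0$ whenever $i\ne j$;
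\item some $\xi\in\Rm\setminus\{0\}$ satisfies $C(x)\xi=0$ for all $x\in\Rd$;
\item if $\varnothing\ne K\subsetneq\{1,\ldots,m\}$, then $c_{ij}\not\equiv0$
for some $i\in K$ and $j\notin K$.
\end{enumerate}
\end{hyp}

The next statement lists all the results quoted in the proof of the main
theorem. Parts (a) and (b) introduce the objects that the theorem speaks about,
and (c) is the interior Schauder estimate.

\begin{thm}\label{known}
Assume Hypotheses $\ref{hyp}$(i)--(iv).
\begin{enumerate}[\rm (a)]
\item {\rm (\cite{MPW}, \cite[Chapters 1 and 9]{L})} For $f\in C_b(\Rd)$, the
problem $D_tu=\mathcal Au$, $u(0,\cdot)=f$, has exactly one solution
$u=T(\cdot)f$ in $\mathcal X$. If $0\le f\not\equiv0$, then $T(t)f>0$ in $\Rd$
for $t>0$. There is a unique Borel probability measure $\mu$ with
$\int_{\Rd}T(t)f\,d\mu=\int_{\Rd}f\,d\mu$ for all $f\in C_b(\Rd)$ and $t>0$.
\item {\rm (\cite{DL}, \cite{AALT})} For $\f\in C_b(\Rd;\Rm)$, the problem
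$D_t\uu=\A\uu$, $\uu(0,\cdot)=\f$, has exactly one solution $\uu=\T(\cdot)\f$ in
$\mathcal X^m$. This defines a semigroup of bounded operators in $C_b(\Rd;\Rm)$.
\item {\rm (\cite[Theorem A.2]{AALT})} For each $R>0$ there is a constant $K_R$
such that the solutions in {\rm (b)} satisfy
\[
\|\uu(s+\cdot,\cdot)\|_{C^{1+\alpha/2,2+\alpha}([0,R]\times\overline B_R;\Rm)}
\le K_R\sup_{[0,+\infty)\times\Rd}|\uu|,\qquad s\ge1.
\]
\end{enumerate}
\end{thm}

The constant $K_R$ is independent of $s$ because the coefficients do not depend
on time. Our first lemma is the usual scalar maximum principle, integrated
against $\mu$, together with its equality case.

\begin{lemm}\label{scalar}
Let $z\in\mathcal X$ satisfy $D_tz\le\mathcal Az$ in $(0,+\infty)\times\Rd$.
Then the function $t\mapsto\int_{\Rd}z(t,\cdot)\,d\mu$ is nonincreasing in
$[0,+\infty)$. It is constant if and only if $D_tz=\mathcal Az$.
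\end{lemm}

\begin{proof}
Set $g(t,\cdot)=T(t)z(0,\cdot)-z(t,\cdot)$ and fix $\varepsilon>0$. The function
$w=g+\varepsilon(\varphi+at)$ tends to $+\infty$ as $t+|x|\to+\infty$, so it has
a minimum in $[0,+\infty)\times\Rd$. At a minimum point with $t>0$ we would have
$D_tw-\mathcal Aw\le0$, whereas
$D_tw-\mathcal Aw\ge\varepsilon(a-\mathcal A\varphi)>0$. Hence the minimum is
attained at $t=0$, where $w>0$. Letting $\varepsilon\to0$ we get $g\ge0$, and
the invariance of $\mu$ gives
\[
\int_{\Rd}z(0,\cdot)\,d\mu-\int_{\Rd}z(t,\cdot)\,d\mu
=\int_{\Rd}g(t,\cdot)\,d\mu\ge0.
\]
Applying this to $z(s+\cdot,\cdot)$, $s\ge0$, proves the monotonicity.

If the integral of $z$ is constant, then
$\int_{\Rd}T(1)g(t,\cdot)\,d\mu=\int_{\Rd}g(t,\cdot)\,d\mu=0$ for all $t$. The
strict positivity in Theorem \ref{known}(a) yields $g\equiv0$, so that
$D_tz=\mathcal Az$. For the converse, apply the monotonicity to $z$ and to $-z$.
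\end{proof}

The second lemma is the only place where Hypotheses \ref{hyp}(v) and (vii) enter.

\begin{lemm}\label{algebra}
The set
$\mathcal N=\{y\in\Rm:\langle C(x)y,y\rangle=0\text{ for all }x\in\Rd\}$ is the
line $\R\xi$. Moreover, $C^*\xi\equiv0$, and the entries of $\xi$ are nonzero
and have the same sign.
\end{lemm}

\begin{proof}
The symmetric matrices $S(x)=C(x)+C(x)^*$ are negative semidefinite, so
$\mathcal N=\bigcap_x{\rm Ker}\,S(x)$. This is a subspace containing $\xi$, and
therefore $C^*\xi=S\xi-C\xi=0$.

Let $0\ne y\in\mathcal N$ and $\widehat y=(|y_1|,\ldots,|y_m|)$. By (v) and
(iii),
\[
0=\langle Cy,y\rangle\le\langle C\widehat y,\widehat y\rangle\le0,
\]
so $\widehat y\in\mathcal N$. With $K=\{i:y_i=0\}$, it follows that
\[
0=(S\widehat y)_i=\sum_{j\notin K}(c_{ij}+c_{ji})|y_j|,\qquad i\in K.
\]
By (v), $c_{ij}\equiv0$ for $i\in K$ and $j\notin K$, and (vii) shows that $K$ is
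empty. Thus the linear map $y\mapsto y_1$ is injective on $\mathcal N$, whence
$\mathcal N=\R\xi$. Since $\widehat\xi\in\mathcal N$, we also have
$\widehat\xi=\pm\xi$.
\end{proof}

From now on $\xi$ is normalized as in \cite{AAL}: its entries are positive and
$|\xi|=1$.

\section{Systems of invariant measures}\label{sect:3}

\begin{defi}
A family $\{\mu_j:j=1,\ldots,m\}$ of finite signed Borel measures on $\Rd$ is
called invariant if
\begin{equation}\label{invariance}
\sum_{j=1}^m\int_{\Rd}(\T(t)\f)_j\,d\mu_j=\sum_{j=1}^m\int_{\Rd}f_j\,d\mu_j,
\qquad t>0,\;\,\f\in C_b(\Rd;\Rm).
\end{equation}
An invariant family of positive (nonzero) measures is called a system of
invariant measures for $\T(t)$.
\end{defi}

\begin{thm}\label{main}
A family $\{\mu_j:j=1,\ldots,m\}$ is invariant if and only if there is $c\in\R$
such that $\mu_j=c\xi_j\mu$ for every $j$. In particular, $\T(t)$ has infinitely
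many systems of invariant measures, and they are exactly these families with
$c>0$.
\end{thm}

We deduce the theorem from the next proposition, in which
\[
\M_{\f}=\int_{\Rd}\langle\f,\xi\rangle\,d\mu .
\]

\begin{prop}\label{limit}
Let $\f\in C_b(\Rd;\Rm)$. Then $\M_{\T(t)\f}=\M_{\f}$ for all $t>0$, and
$\T(t)\f\to\M_{\f}\xi$ locally uniformly in $\Rd$ as $t\to+\infty$.
\end{prop}

\begin{proof}
Set $\uu=\T(\cdot)\f$. There are three steps.

\emph{Step 1.} Since $C^*\xi=0$, the function $z=\langle\uu,\xi\rangle$ solves
$D_tz=\mathcal Az$. By Lemma \ref{scalar}, $\M_{\T(t)\f}=\M_{\f}$.

\emph{Step 2.} We determine the limits of the time translates of $\uu$. By the
product rule and Hypotheses \ref{hyp}(ii) and (iii), every solution of
$D_t\uu=\A\uu$ satisfies
\begin{equation}\label{energy}
(D_t-\mathcal A)|\uu|^2
=2\langle C\uu,\uu\rangle-2\sum_{k=1}^m\langle Q\nabla_xu_k,\nabla_xu_k\rangle
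\le0.
\end{equation}
By Lemma \ref{scalar}, $\int_{\Rd}|\uu(t,\cdot)|^2d\mu$ is nonincreasing, so it
has a limit $\ell$ as $t\to+\infty$.

Let $t_n\to+\infty$. By Theorem \ref{known}(c), the Arzel\`a--Ascoli theorem and
a diagonal argument, after passing to a subsequence the functions
$\uu(t_n+\cdot,\cdot)$ converge in $C^{1,2}([0,R]\times\overline B_R;\Rm)$ for
every $R>0$. Their limit $\vv$ belongs to $\mathcal X^m$ and solves
$D_t\vv=\A\vv$, so \eqref{energy} holds for $\vv$ as well. By dominated
convergence,
\[
\int_{\Rd}|\vv(t,\cdot)|^2d\mu
=\lim_{n\to+\infty}\int_{\Rd}|\uu(t_n+t,\cdot)|^2d\mu=\ell,\qquad t\ge0.
\]
The equality case of Lemma \ref{scalar} gives $(D_t-\mathcal A)|\vv|^2=0$. Hence
each of the nonpositive terms in \eqref{energy} vanishes for $\vv$:
\[
\nabla_xv_k=0\quad(k=1,\ldots,m),\qquad\langle C\vv,\vv\rangle=0
\]
for $t>0$ and, by continuity, for $t=0$. In other words, for every $t\ge0$ the
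function $\vv(t,\cdot)$ is a constant vector $\vv(t)\in\mathcal N$.

\emph{Step 3.} By Lemma \ref{algebra}, $\vv(0)=\lambda\xi$ for some
$\lambda\in\R$. Since $|\xi|=1$, dominated convergence and Step 1 give
\[
\lambda=\M_{\vv(0)}=\lim_{n\to+\infty}\M_{\T(t_n)\f}=\M_{\f}.
\]
Thus every sequence $t_n\to+\infty$ has a subsequence along which $\T(t_n)\f$
tends to $\M_{\f}\xi$ locally uniformly. This proves the convergence.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
The equality $\M_{\T(t)\f}=\M_{\f}$ says that the family $\{\xi_j\mu\}$ is
invariant, and then so are its multiples. Conversely, let $\{\mu_j\}$ be
invariant. Since $\T(\cdot)\f$ is bounded, Proposition \ref{limit} and dominated
convergence allow us to let $t\to+\infty$ in \eqref{invariance}. With
$c=\sum_{k=1}^m\xi_k\mu_k(\Rd)$, we obtain
\[
\sum_{j=1}^m\int_{\Rd}f_j\,d\mu_j=c\M_{\f}
=\sum_{j=1}^mc\xi_j\int_{\Rd}f_j\,d\mu,\qquad\f\in C_b(\Rd;\Rm).
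\]
Finite Borel measures are determined by their integrals on $C_b(\Rd)$, so
$\mu_j=c\xi_j\mu$ for every $j$. As $\xi_j>0$, these measures are positive
exactly when $c>0$.
\end{proof}

The proof of the main theorem is now complete. Lemma \ref{scalar} and Step 2 use
only Hypotheses \ref{hyp}(i)--(iv), so they also apply to semigroups which are
not positive. There $\T(t)\f$ may fail to converge, as a constant skew-symmetric
$C\ne0$ shows, but the invariant families can still be listed.

\begin{prop}\label{general}
Assume only Hypotheses $\ref{hyp}$(i)--(iv) and set
$\mathcal K=\bigcap_{x\in\Rd}{\rm Ker}\,C(x)$. The invariant families are
exactly the families $\{\eta_j\mu:j=1,\ldots,m\}$ with $\eta\in\mathcal K$.
\end{prop}

\begin{proof}
If $\eta\in\mathcal K$, then $C^*\eta=0$ as in the first paragraph of the proof
of Lemma \ref{algebra}, and $\{\eta_j\mu\}$ is invariant as in Step 1 above.

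For the converse, fix $\f\in C_b(\Rd;\Rm)$ and take $\vv$ from Step 2. It is
bounded and $\vv'(t)=C(x)\vv(t)$ for every $x$. The vectors
$w_n=n^{-1}\int_0^n\vv(t)\,dt$ are bounded and satisfy
$C(x)w_n=n^{-1}(\vv(n)-\vv(0))\to0$, so they have a cluster point
$w\in\mathcal K$. Let $\{\mu_j\}$ be any invariant family, and let
$\zeta=(\mu_1(\Rd),\ldots,\mu_m(\Rd))$ be its vector of masses. Writing
\eqref{invariance} at the times $t_n+t$ and letting $n\to+\infty$, we see that
its right-hand side equals $\langle\vv(t),\zeta\rangle$ for all $t\ge0$.
Therefore
\[
\sum_{j=1}^m\int_{\Rd}f_j\,d\mu_j=\langle w,\zeta\rangle=\langle w,\eta\rangle,
\]
where $\eta$ is the orthogonal projection of $\zeta$ onto $\mathcal K$. The same
formula applies to the invariant family $\{\eta_j\mu\}$, whose vector of masses
is $\eta$. So the two families give the same integral to $\f$. Since $\eta$ does
not depend on $\f$, they coincide.
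\end{proof}

\section{Asymptotic behaviour}\label{sect:4}

We return to the full Hypotheses \ref{hyp} and derive from Proposition
\ref{limit} all the conclusions of \cite[Theorem 4.4]{AAL}, without the
additional Hypothesis 4.1 of that paper. The general theorems of \cite{GGK}
involve no such condition either, and we do not claim the statement as new.

To give a meaning to $\T(t)\f$ for Borel data, we recall from
\cite[Section 3]{AALT} that
\begin{equation}\label{kernel}
(\T(t)\f)_i(x)=\sum_{j=1}^m\int_{\Rd}f_j(y)\,p_{ij}(t,x,dy),
\qquad t>0,\;\,x\in\Rd,
\end{equation}
where the $p_{ij}(t,x,dy)$ are finite signed measures with Lebesgue densities.
This formula extends $\T(t)$ to a semigroup in $B_b(\Rd;\Rm)$ which maps that
space into $C_b(\Rd;\Rm)$ for $t>0$.

For a system of invariant measures and $p\in[1,+\infty)$, let
$L^p_{\bm\mu}=\prod_{j=1}^mL^p_{\mu_j}(\Rd)$. By Theorem \ref{main}, the product
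norm is equivalent to $\|\f\|_p=(\int_{\Rd}|\f|^pd\mu)^{1/p}$.

\begin{thm}
If $\f\in B_b(\Rd;\Rm)$, then $\T(t)\f\to\M_{\f}\xi$ locally uniformly in $\Rd$
as $t\to+\infty$. For $p\in[1,+\infty)$, the operators $\T(t)$ extend to
contractions of $(L^p_{\bm\mu},\|\cdot\|_p)$, and $\T(t)\f\to\M_{\f}\xi$ in
$L^p_{\bm\mu}$ for every $\f\in L^p_{\bm\mu}$.
\end{thm}

\begin{proof}
\emph{Step 1.} Let $\f\in B_b(\Rd;\Rm)$. By Lusin's theorem, some bounded
sequence $(\f_n)\subset C_b(\Rd;\Rm)$ converges to $\f$ almost everywhere with
respect to $dx+\mu$. The sequence $(\T(1)\f_n)$ is bounded and, by
\eqref{kernel}, converges pointwise to $\T(1)\f$. Hence the equality
$\M_{\T(1)\f_n}=\M_{\f_n}$ passes to the limit and gives
$\M_{\T(1)\f}=\M_{\f}$. It remains to apply Proposition \ref{limit} to
$\T(1)\f\in C_b(\Rd;\Rm)$.

\emph{Step 2.} Let $\g\in C_b(\Rd;\Rm)$, $\uu=\T(\cdot)\g$ and $\varepsilon>0$.
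The function $\Phi(y)=(|y|^2+\varepsilon)^{p/2}$ is smooth and convex in $\Rm$,
so
\[
(D_t-\mathcal A)\Phi(\uu)
=p(|\uu|^2+\varepsilon)^{\frac p2-1}\langle C\uu,\uu\rangle
-\sum_{i,j=1}^dq_{ij}\langle(D^2\Phi)(\uu)D_i\uu,D_j\uu\rangle\le0.
\]
Applying Lemma \ref{scalar} and letting $\varepsilon\to0$, we get
$\|\T(t)\g\|_p\le\|\g\|_p$. Since $C_b(\Rd;\Rm)$ is dense in $L^p_{\bm\mu}$,
each $\T(t)$ extends to a contraction. For $\f\in L^p_{\bm\mu}$ we have
$|\M_{\f-\g}|\le\|\f-\g\|_p$, and therefore
\[
\|\T(t)\f-\M_{\f}\xi\|_p\le2\|\f-\g\|_p+\|\T(t)\g-\M_{\g}\xi\|_p.
\]
The last term vanishes as $t\to+\infty$, by Proposition \ref{limit} and
dominated convergence, while $\|\f-\g\|_p$ can be made arbitrarily small.
\end{proof}

\end{document}
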